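# Counting terms that avoid nonlinear patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic number of terms avoiding a finite set of patterns in which variables may be repeated. Equivalently, we count the ground normal forms of an arbitrary finite term rewrite system. On each residue class of a suitable modulus, the number of such terms of size $n$ is either eventually polynomial or asymptotic to $C\gamma^n n^\alpha$, where $\alpha$ is $-1-2^{-k}$ or a dyadic number greater than $-1$. These are exactly the behaviors of regular tree languages, although the generating series need not be D-finite. The growth rate is computable. In contrast, the exponent is not computable and Wilf equivalence is undecidable. This answers a question raised by Giraudo in his study of the Mockingbird combinator.

## Introduction

Many families of terms are described by forbidden patterns. The normal forms of a rewrite system, for instance, are the terms containing no instance of a left-hand side. A pattern is *linear* when no variable occurs twice in it. A nonlinear pattern tests subterms of unbounded size for equality.

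Such patterns arise in the combinatorial study of combinatory logic initiated by Giraudo [Gir22]. For the Mockingbird rule $\mathbf M\mathsf x_1\to\mathsf x_1\mathsf x_1$, each equivalence class of closed terms has a unique minimal element, and the minimal elements are the terms avoiding $(\mathsf x_1\mathsf x_2)(\mathsf x_1\mathsf x_2)$. Their generating series by degree satisfies
$$D(z)=1+z+zD(z)^2-zD(z^2).$$
The first open question of [Gir22] asks for the enumeration of terms avoiding general patterns with repeated variables, with density properties of random terms among the motivations.

The linear case is well understood. The avoiding terms form a regular tree language, whose series is algebraic and can be computed [Row10, KP15, Gir20]. Its asymptotics are given by the Drmota–Lalley–Woods theorem in the strongly connected case [FS09, Chapter VII], and by Banderier and Drmota [BD15] in general. Particular equations involving $D(z^2)$ can be handled by the method of Pólya and Otter [Ott48, BBY06]. General nonlinear patterns, however, overlap in arbitrarily long chains of equalities. Emptiness of the set of avoiding terms and related properties are decidable [Pla85, KNZ87, CJ03], but we know of no general enumerative result, not even one excluding intermediate growth.

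Let $P$ be any finite set of patterns and $R$ any regular tree language. Let $a_n$ be the number of terms of $R$ of size $n$ avoiding $P$. We prove the following.

**(a)** On each residue class of some modulus, either $a_n$ is eventually a polynomial in $n$, or $a_n\sim C\gamma^nn^\alpha$ with $C>0$, $\gamma>1$, and $\alpha$ in the set
$$\mathbb D=\{-1-2^{-k}:k\ge1\}\cup\{-1+m2^{-k}:m\ge1,\ k\ge0\}$$
(Theorem 4.2). This is the set found in [BD15] for the linear case.

**(b)** The exponential growth rate can be computed to any precision (Theorem 4.5).

**(c)** One cannot decide whether two sets of patterns have the same counting sequence, and one cannot compute $\alpha$ (Theorem 4.6).

Thus the asymptotic classification survives the passage to nonlinear patterns, whereas no effective description of the series can have a decidable equality test. We also obtain a convergence law for densities, and the asymptotic number of equivalence classes of a convergent rewrite system that does not increase sizes.

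The main new tool is a repair procedure. It destroys an occurrence of a pattern by replacing one of two equal subterms by a generic term of bounded size, and it loses only a bounded amount of information. Qualitative replacements of this kind underlie [Pla85, KNZ87, CJ03], and our notion of genericity rests on the dimension of solution sets [LMM88]. We then use a version of the Goulden–Jackson cluster method [GJ79] to obtain a finite analytic system. As in Otter's argument, it converges beyond the dominant singularity because a repeated subterm is paid for twice. This system has signs, so the theorems on positive systems do not apply. We recover positivity from repairs and from a renewal decomposition into bridges, an idea familiar from self-avoiding walks [MS93].

Section 1 develops repairs and Section 2 the renewal decomposition. Section 3 constructs and analyzes the system. Section 4 contains the enumerative results.

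**General notations and conventions.** We fix a finite signature $\Sigma$. A *term* has no variables, while a *pattern* may have some. The size $|t|$ is the number of nodes of $t$, the root has depth $0$, and $t|_\pi$ is the subterm at position $\pi$. The closed terms of [Gir22] are the terms over constants and one binary symbol. A *regular language* is a set $R=\mu^{-1}(Q_0)$, where $\mu$ is the morphism from terms to a finite $\Sigma$-algebra. We write $f\lesssim g$ if $f\le Cg$ for a constant $C$ independent of $z$, and $f\asymp g$ if also $g\lesssim f$.

## 1. Terms, patterns, and repairs

We fix $P$, $R$, and $\mu$. We may assume that no pattern is a variable. Let $h\ge1$ bound the depths of the nodes of the patterns.

### 1.1. Avoidance and generic terms

An *occurrence* in a term is a pair formed by a node and a pattern of $P$ of which the subterm at that node is an instance. Its *values* are the subterms at the positions of the *repeated* variables. Each value has a *twin*, which is an equal subterm at another position of the same variable. A term without occurrences is *avoiding*. The *top* of a term is its labeled set of nodes of depth at most $h$.

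**Lemma 1.1.** *There is an integer $K_0=K_0(P,\mu)$ such that for every $N$ there is a $B$ with the following property. Let $s$ be avoiding with $|s|>K_0$. Consider at most $N$ term equations in unknowns $y_\pi$, indexed by the positions of the top of $s$, that all fail for $y_\pi=s|_\pi$. Then they also all fail for $y_\pi=s'|_\pi$, for some avoiding term $s'\neq s$ with the same top as $s$, with $\mu(s')=\mu(s)$, and with $N<|s'|\le B$.*

*Proof.* Call *flat* a nonempty solution set of a finite system of term equations in $m$ unknowns. Unification expresses some unknowns in terms of the remaining, free ones. Adding equations that strictly shrink a flat eliminates at least one more unknown. Hence a strict chain of flats has at most $m+1$ members. In particular, every nonempty set $X$ of $m$-tuples of terms lies in a least flat, its *hull*.

Say that $X$ is *irreducible* if it is not covered by finitely many flats strictly contained in its hull. Otherwise $X$ splits into finitely many parts with smaller hulls. So every $X$ is a finite union of irreducible sets.

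Let $X$ be infinite and irreducible. Choose points of $X$ successively, each outside all hulls of sets of earlier points, except for those equal to the hull of $X$. These points are distinct, since singletons are flats. A flat strictly contained in the hull of $X$ contains at most $m$ of them, because the hulls of its successive points increase strictly. So an equation failing somewhere on $X$ holds at no more than $m$ points of the sequence.

Now group the avoiding terms by top and by image under $\mu$, and identify each term $s$ with the tuple $(s|_\pi)$. Decompose each group into irreducible sets, and let $K_0$ bound the sizes of the terms in the finite ones. If $|s|>K_0$, then $s$ lies in an infinite irreducible set. In the associated sequence, the equations exclude at most $Nm$ points, and the conditions $s'\ne s$ and $|s'|>N$ exclude a bounded number. ∎

### 1.2. Types and contexts

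Fix a threshold $K\ge K_0$. A term is *small* if its size is at most $K$, and *big* otherwise. An occurrence is *small* if all its values are small. In particular, occurrences of linear patterns are small. A term is *valid* if it has no small occurrence.

The *type* of a term $t$ consists of $\mu(t)$, the top of $t$, and the list of its small subterms at depth at most $h$, with their positions. There are finitely many types. The type of $f(t_1,\dots,t_k)$ is determined by $f$ and the types of the $t_i$, and it determines whether there is a small occurrence at the root. So the valid terms form a regular language. A type is *useful* if it is the type of a subterm of a valid term of $R$.

A *context* is a term that may contain *holes*. These are pairwise distinct new constants, each carrying a type, and they do not count in the size. Every node of a context then has a type. The context is *admissible* if all these types are useful. Thus the admissible terms are the valid terms of useful type.

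Write $q'\preceq q$ if the types $q'$ and $q$ have the same top and the same image under $\mu$, and the list of small subterms of $q'$ is contained in that of $q$.

**Lemma 1.2.** *In an admissible context, replace a hole or a hole-free subterm of type $q$ by a valid term of type $q'\preceq q$. The result is admissible, and the types of the ancestors can only decrease. If a big term is replaced by a big term, only the ancestors within distance $h$ can change type.*

*Proof.* The operations are monotone for $\preceq$. Indeed, if the new term $f(t'_1,\dots,t'_k)$ is small, then every $t'_i$ is small and equals the old $t_i$. A small occurrence at a root of type $q'$ is also one at a root of type $q$. So the replacement preserves validity and $\mu$ in any enclosing term, which gives admissibility. For the last assertion, observe that subterms containing the replaced position are big both before and after the replacement. ∎

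### 1.3. Repairs

An occurrence in a context is called a *defect*, and a context without defects is *clean*. Values contain no holes, since holes are pairwise distinct. In an admissible context, every defect has a big value. The *trunk* consists of the root and the ancestors of the holes.

**Proposition 1.3.** *For every $D$ there is a $B$ with the following property. An admissible context whose defects lie within distance $D$ of the trunk can be made clean by a sequence of replacements as in Lemma 1.2. Each step replaces a big value of a defect by a big term of size at most $B$, destroys this defect, and creates none.*

*Proof.* Take a deepest defect and a big value $s$ of it. Then $s$ is avoiding. We apply Lemma 1.1, with $N\ge K$, to two families of equations.

The first consists of the equations $y_\pi=u$, where $u$ is small and $u\ne s|_\pi$. Their failure ensures that the type of $s'$ is $\preceq$ that of $s$.

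For the second, take an ancestor of $s$ at distance at most $D+2h$, and two unequal hole-free subterms at incomparable positions within depth $h$ of that ancestor. Each of them is disjoint from $s$, contains $s$, or is some $s|_\pi$. So their equality is an equation in the $y_\pi$ that fails for $s$.

The number of equations is bounded in terms of $D$. Replace $s$ by the resulting term $s'$. The chosen defect disappears, since $s'$ differs from the twin of $s$. There is no defect inside $s'$. The nearby ancestors keep their tops and their inequalities, so they gain no defect. Any other ancestor lies more than $h$ above a trunk node that has both $s$ and a hole below it. Within depth $h$ of such an ancestor, only subterms containing a hole change, so it gains no defect either. We repeat this step until no defect is left. ∎

We denote the resulting *repair* of $c$ by $c^*$. The twin of a replaced value survives the step, and this has two consequences. First, a step at most halves the size, so that
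$$2^{-N}|c|\le|c^*|\le|c|+NB$$
when $c$ has at most $N$ defects. Second, a step can be undone by copying the twin.

Call a family of admissible contexts *controlled* if the defects of each member $c$ lie at bounded distance from the trunk, in a set of boundedly many positions that can be read from $c^*$. On such a family, $c\mapsto c^*$ has fibers of bounded cardinality. Hence, for $j\in\{0,1\}$ and $z$ in a compact subset of $(0,1]$,
$$\sum_c|c|^jz^{|c|}\lesssim\sum_{c^*}|c^*|^jz^{|c^*|},\tag{1}$$
where each repaired context is counted once on the right.

### 1.4. First bounds

Let $F(z)=\sum_n a_nz^n$, and let $\rho>0$ be the minimum of $1$ and the radius of convergence of $F$. For a useful type $q$, let $Y_q(z)$ be the series of the avoiding terms of type $q$. Real estimates are understood for $\rho/2\le z<\rho$.

A type $q$ is *light* if some admissible context has a hole of type $q$ and another hole of the same type as its root. The other useful types are *heavy*.

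**Lemma 1.4.**

1. *We have $Y_q\lesssim F$ and $Y_q'\lesssim F'$. In particular, $Y_q$ converges for $|z|<\rho$.*
2. *If $q$ is light, then $Y_q(\rho)<\infty$.*
3. *The number of heavy holes of an admissible context is bounded.*

*Proof.* Put $Y_{\preceq q}=\sum_{q'\preceq q}Y_{q'}$. This series is nonzero, as one sees by repairing a valid term of type $q$. Fix an admissible context with root type $p$ and hole types $q_1,\dots,q_k$. Filling its holes with avoiding terms of types $\preceq q_i$ gives a controlled family. By (1),
$$\prod_iY_{\preceq q_i}\lesssim Y_{\preceq p}.$$
For 1, choose a context with one hole, of type $q$, whose root type is that of a term of $R$, and use both cases of (1). For 2, the definition of lightness gives $Y_{\preceq p}Y_q\lesssim Y_{\preceq p}$, so $Y_q$ is bounded.

For 3, consider the tree spanned by the heavy holes. Two branching nodes on one of its branches cannot have the same type, since a hole branching off at the upper one would then be light. ∎

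## 2. Words and renewal

We now study contexts with one hole. Their series will be the inverse of the Jacobian matrix of the system of Section 3.

### 2.1. Cycles and plugs

A one-hole context is a product of *letters* $f(s_1,\dots,\square,\dots,s_k)$, read from the root along the *spine*. The $s_i$ are its *side terms*. An occurrence rooted on the spine sends the spine into an unrepeated variable within $h$ steps. Therefore **a one-hole context is clean if and only if all its factors of at most $h$ letters are clean**.

A *word from $p$ to $q$* is an admissible one-hole context with root type $p$ and hole type $q$. If there is one, $q$ is *below* $p$. The equivalence classes of this preorder are the *components*. A *word of* a component $\mathcal C$ has both end types, and hence all spine types, in $\mathcal C$. The component is *nontrivial* if it has a nonempty word. A *cycle* of $\mathcal C$ is a word $\Lambda$ from some $q_0\in\mathcal C$ to $q_0$, with at least $h$ letters, all of whose powers are clean.

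**Lemma 2.1.** *Every nontrivial component has a cycle.*

*Proof.* Let $w$ be a nonempty word from $q$ to $q$. The defects of $w^n$ lie at bounded distance from the spine, so the side terms of $(w^n)^*$ have size bounded independently of $n$. By Lemma 1.2, putting $w^{h+1}$ on top of $(w^n)^*$ gives a word from $q$ to $q$. So all spine types of $(w^n)^*$ are in the component of $q$. For large $n$, two spine nodes have the same type and are followed by the same $h$ letters. All powers of the factor between them are clean, and a suitable power is a cycle. ∎

Fix a nontrivial component $\mathcal C$ and a cycle $\Lambda$ at $q_0$. A *plug* is a term $t$ of type $q_0$ such that $\Lambda[t]$ is avoiding.

**Lemma 2.2.**

1. *Let $w$ be a clean one-hole context ending with $\Lambda$, and let $t$ be a term that is not a subterm of $w$. Then every occurrence in $w[t]$ lies in the subterm $\Lambda[t]$.*
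2. *Let $s$ be an admissible term of type $q_0$ with $|s|>|\Lambda|$. Then $(\Lambda^3[s])^*=\Lambda[t]$ for a plug $t$. Moreover, there are arbitrarily large plugs.*

*Proof.* Any other occurrence in $w[t]$ is rooted on the spine, more than $h$ above $t$. So $t$ lies inside the image of a variable. If that variable is repeated, its twin puts a copy of $t$ in a side term. If it is not, $w$ has a defect. This proves 1.

By 1, all replacements in $\Lambda^3[s]$ take place strictly inside $\Lambda[s]$. By Lemma 1.2, the node below the first copy of $\Lambda$ keeps the type $q_0$. This gives the plug $t$, and $|t|>|\Lambda|$. By 1 again, all the terms $\Lambda^n[t]$ are plugs. ∎

### 2.2. The renewal decomposition

Let $G(z)$ be the matrix whose entry $(p,q)$, for $p,q\in\mathcal C$, counts the clean words from $p$ to $q$ by size. A *marker* is a factor $\Lambda$ with the type $q_0$ at its lower end. Markers may overlap. A *bridge* is a clean word $w$ that begins and ends with a marker, and its *weight* is $|w|-|\Lambda|$. An *excursion* is a bridge with exactly two markers.

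Let $E(z)$ count the excursions by weight. This series is nonzero and has no constant term. Since $\Lambda$ has at least $h$ letters, clean words can be glued freely by overlapping a marker. Hence the bridges are counted by $g=1/(1-E)$, and
$$G=A+g\,UV.\tag{2}$$
Here $A$ counts the clean words without a marker. The column $U$ counts those whose only marker is at the end. The row $V$ counts those whose only marker is at the beginning, with $|\Lambda|$ subtracted from the size. Both $U$ and $V$ are nonzero.

**Proposition 2.3.** *We have $E(z)\le1$ for every positive $z$ up to the radius of convergence of $Y_{q_0}$. In particular, $E(\rho)\le1$. Moreover, $A$, $U$, and $V$ converge at $\rho$.*

*Proof.* Take a finite set of excursions, with series $E_0$, and a plug $t$ larger than all their side terms. By Lemma 2.2, $w[t]$ is an avoiding term of type $q_0$ for every bridge $w$ built from these excursions. So $E_0(z)<1$ whenever $Y_{q_0}(z)$ is finite. The first assertion follows by monotone convergence.

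Fix $p,q\in\mathcal C$, a word $\kappa$ from $q_0$ to $p$, and a word $\kappa'$ from $q$ to $q_0$. Let $w$ range over the clean words from $p$ to $q$ with at most one marker. The words $\Lambda^3\kappa w\kappa'\Lambda^3$ form a controlled family, since their defects are within bounded distance of the two ends of the spine. Repair preserves the first and last markers, and it changes letters and types only near the ends. So the repaired words are bridges with boundedly many markers. By (1), $\sum_w\rho^{|w|}$ is at most a constant times a finite sum of powers of $E(\rho)$. ∎

We call $\mathcal C$ *critical* if $E(\rho)=1$. In that case $Y_{q_0}$ has radius of convergence exactly $\rho$. A trivial component has $G=1$ and is not critical.

### 2.3. Branching and periods

A component is *branching* if some admissible context has its root type and two hole types in it. All types in or below a branching component are light.

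**Lemma 2.4.** *If $\mathcal C$ is branching, the series of the clean admissible two-hole contexts with all three end types in $\mathcal C$ is $\gtrsim g^3$.*

*Proof.* Take an admissible two-hole context with all three end types equal to $q_0$. Add $\Lambda^3$ at each end and repair. Each end still carries a marker. Gluing three arbitrary bridges along these markers gives a clean context, from which the three bridges can be recovered. ∎

For the threshold $K_0$, choose a cycle in each nontrivial component. Let $d$ be the least common multiple of their sizes, or $1$ if there is no such component. For $0\le i<d$, let $R_i$ be the set of terms of $R$ of size congruent to $i$ modulo $d$. It is recognized by $\mu_d(t)=(\mu(t),|t|\bmod d)$.

**Lemma 2.5.** *Take the data $(R_i,\mu_d)$ and any threshold $K\ge\max(K_0(P,\mu),K_0(P,\mu_d))$. Then every nontrivial component has two bridges whose sizes differ by $d$. Consequently, $E(\zeta)\ne1$ whenever $|\zeta|=\rho$ and $\zeta^d\ne\rho^d$, where $\rho$ refers to $R_i$.*

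*Proof.* Let $\Lambda$ be the cycle of such a component. Its size is a multiple of $d$. Forgetting information in the types makes it a cycle for the original data $(R,\mu,K_0)$. Let $\Lambda_0$ be the cycle chosen in that original component.

Working with the original data, repair $\Lambda^4\kappa\Lambda_0^3\kappa'\Lambda^2$, where $\kappa$ and $\kappa'$ are connecting words. The result $u$ is clean, begins with $\Lambda^3$, ends with $\Lambda$, and retains the middle copy of $\Lambda_0$. Insert $d/|\Lambda_0|$ more copies of $\Lambda_0$ there. This gives a clean context $u'$ of size $|u|+d$. Neither operation changes the images under $\mu$ at the old spine nodes.

Let $w$ be $u^d$ or $u^{d-1}u'$. It is clean and its size is a multiple of $d$. For a large plug $t$, the term $w[t]$ is avoiding by Lemma 2.2. It has the form $\Lambda^3[t']$, where $t'$ is big and $\mu_d(t')=\mu_d(t)$. Since $\Lambda^2$ has more than $h$ letters, $\Lambda^2[t']$ has the same type as $\Lambda^2[t]$, namely $q_0$. So both choices of $w$ are bridges.

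If $E(\zeta)=1$, then $E(\rho)\le1$ forces $(\zeta/\rho)^n=1$ for the weight $n$ of every excursion, and hence of every bridge. Thus $\zeta^d=\rho^d$. ∎

## 3. A finite analytic system

In this section, $R$ and $\mu$ stand for $R_i$ and $\mu_d$, and all thresholds are as in Lemma 2.5. Each series $Y_q$ is then supported on one residue class modulo $d$.

### 3.1. Blocks

A defect is *proper* if all its values are avoiding. A deepest defect is proper, so a context is clean if and only if it has no proper defect. The *support* of a defect consists of the nodes matched by the nonvariable nodes of the pattern, together with all nodes of its values. It is a connected set of nodes containing no hole.

A *block* is an admissible context $c$ with a set $M$ of marked proper defects, of one of two kinds:

- a *trivial* block has $|c|=1$ and $M=\emptyset$;
- in a *nontrivial* block, $M$ is nonempty, and its supports cover all nodes other than holes and have a connected intersection graph.

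With one variable $y_q$ for each useful type, put
$$H_p(z,y)=\sum_{(c,M)}(-1)^{|M|}z^{|c|}\prod_{\text{holes of }c}y_{\text{type of the hole}},$$
where the sum is over the blocks with root type $p$. Let $Y_p(z,x)$ count the clean admissible contexts with root type $p$, with $x_q$ marking the holes of type $q$. Thus $Y_p(z,0)=Y_p(z)$.

**Proposition 3.1.** *As formal power series, $Y(z,x)=x+H(z,Y(z,x))$.*

*Proof.* By inclusion–exclusion, $Y_p(z,x)$ counts all admissible contexts with a set $M$ of marked proper defects, with sign $(-1)^{|M|}$. Such a marked context is either a bare hole or decomposes uniquely into the block containing its root and marked contexts attached to the holes of that block. Being a proper defect depends only on the support, so the attached contexts are subject only to having the right types. ∎

Fix a component $\mathcal C$, and write $Y_{\mathcal C}=(Y_p)_{p\in\mathcal C}$ and $H_{\mathcal C}=(H_p)_{p\in\mathcal C}$. The series $H_{\mathcal C}$ involve only types in or below $\mathcal C$. Let $J(z)$ and $H''$ be the first and second derivatives of $H_{\mathcal C}$ with respect to $y_{\mathcal C}$, evaluated at $(z,Y(z))$. Differentiating at $x=0$ gives
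$$G=(I-J)^{-1},\qquad\frac{\partial^2Y_{\mathcal C}}{\partial x_q\,\partial x_{q'}}=G\,H''(Ge_q,Ge_{q'})\quad(q,q'\in\mathcal C),\tag{3}$$
where the $e_q$ are the basis vectors. If a block has its root and one hole in $\mathcal C$, its other holes are light. So $J$ involves only light variables.

### 3.2. Convergence

**Proposition 3.2.** *Let $0<r<\sqrt\rho$. For all sufficiently large $K$, the series $H_p$ are polynomials in the heavy variables and converge absolutely when*
$$|z|\le r,\qquad\sum_{q\text{ light}}|y_q|\le1+\sum_{q\text{ light}}Y_q(\rho).$$

*Proof.* Polynomiality follows from Lemma 1.4. Choose $r<r_1<\sqrt\rho$. Lowering the threshold sends useful types to useful types and light types to light types. So Lemma 1.4, applied at the least allowed threshold, gives a constant $W$ *independent of $K$* such that
$$\sum_{q\text{ light}}Y_q(\rho)\le W,\qquad\sum_qY_q(r_1^2)\le W.$$

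Consider a block with $k\ge1$ marks. Its *pendants* are the values of marked defects that are maximal for inclusion. They are avoiding, so no defect is rooted in a pendant. Contract each pendant to a leaf and forget the hole types. Every remaining node is matched by a node of a marked pattern. This *skeleton* therefore has at most $\ell k$ nodes, where $\ell$ is the largest size of a pattern. There are at most $C_0^k$ marked skeletons, with $C_0$ independent of $K$.

Each pendant has a twin, which lies in a *different* pendant at a position determined by the marked skeleton. Choose such a twin and draw an arrow to the pendant containing it. Following arrows leads to directed cycles of length at least two, along which all pendants are equal. Pick one pendant $s_j$ on each of these cycles. The $s_j$ determine all the pendants, and the total size $S$ of the pendants satisfies
$$S\ge2\sum_j|s_j|.$$
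Moreover, each mark has a big value, and so has a big pendant within distance $h$ below it. A pendant serves at most $h\,\#P$ marks. Hence $S\ge kK/(h\,\#P)$.

With $\theta=(r/r_1)^{1/(h\,\#P)}<1$, these two bounds give
$$r^S\le\theta^{kK}\prod_jr_1^{2|s_j|}.$$
Summing over the $s_j$ gives at most $\theta^{kK}(1+W)^{\ell k}$.

Let $N_K$ bound the number of heavy holes, and put $\eta=1+\sum_{q\text{ heavy}}|y_q|$. Dividing the heavy variables by $\eta$ shows that the sum over the hole types is at most $\eta^{N_K}(W+2)^{\ell k}$. The nontrivial blocks thus contribute in absolute value at most
$$\eta^{N_K}\sum_{k\ge1}\bigl(C_0(W+2)^{2\ell}\theta^K\bigr)^k,\tag{4}$$
which is finite for large $K$. ∎

### 3.3. Singularities

For the rest of this section, assume $\rho<1$. Fix $K$ by Proposition 3.2, with $\rho<r<\sqrt\rho$. The light series $Y_q$, and hence the matrices $J$, are continuous on the closed disk $|z|\le\rho$.

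**Proposition 3.3.** *Each $Y_q$ extends analytically to every $\zeta$ with $|\zeta|=\rho$ and $\zeta^d\ne\rho^d$. Near $\rho$, it is a meromorphic function of $(\rho-z)^{1/2^k}$ for some $k$. It is analytic at $\rho$ if no component containing $q$ or below $q$ is critical.*

*Proof.* We proceed by induction on the components, from the bottom up. Let $\xi$ be the tuple formed by $z$ and the series strictly below $\mathcal C$. The light ones are bounded, so near $\rho$ they are holomorphic in a suitable root $(\rho-z)^{1/2^k}$.

By (2), (3), and Proposition 2.3, the matrix $I-J(\zeta)$ is invertible at every point of the closed disk where $E(\zeta)\ne1$. By Lemma 2.5, this includes the points $\zeta$ of the statement. It also includes $\rho$ if $\mathcal C$ is not critical. For a trivial component, $J=0$.

If $\mathcal C$ is not branching, then $H_{\mathcal C}$ is affine in $y_{\mathcal C}$, and all assertions follow from Cramer's rule. If $\mathcal C$ is branching, all variables involved are light, and the implicit function theorem applies wherever $I-J$ is invertible. It remains to treat a critical branching component at $\rho$.

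Put $L=I-J(\rho)$, $\mathbf u=U(\rho)$, and $\mathbf v=V(\rho)$. As $z$ increases to $\rho$, we have $g\to\infty$ and
$$(I-J)A+\bigl(g(I-J)U\bigr)V=I.$$
Since $\mathbf v\ne0$, the column $g(I-J)U$ has a finite limit. Hence $L\mathbf u=0$, and $LA(\rho)$ differs from $I$ by a matrix of rank at most one. So $L$ has corank one. The identity $G(I-J)=I$ gives $\mathbf vL=0$ in the same way.

By (2) and (3), the second derivative in (3), divided by $g^3$, tends to
$$\bigl(\mathbf vH''(\mathbf u,\mathbf u)\bigr)\,\mathbf v_q\mathbf v_{q'}\,\mathbf u,$$
with $H''$ evaluated at $\rho$. These derivatives count two-hole contexts, so Lemma 2.4 shows that $\mathbf vH''(\mathbf u,\mathbf u)\ne0$.

Now treat $\xi$ as an independent parameter near its value $\xi_0$ at $\rho$. Write $y_{\mathcal C}=Y_{\mathcal C}(\rho)+\sigma\mathbf u+y'$, with $y'$ in a complement of the line spanned by $\mathbf u$. Project the equation $y_{\mathcal C}-H_{\mathcal C}=0$ onto the image of $L$. The implicit function theorem gives $y'$ as an analytic function of $(\xi,\sigma)$, which is $O(\sigma^2)$ at $\xi_0$. The remaining equation is $\mathbf v(y_{\mathcal C}-H_{\mathcal C})=0$. At $\xi_0$, its left-hand side is
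$$-\tfrac12\mathbf vH''(\mathbf u,\mathbf u)\,\sigma^2+O(\sigma^3).$$
By the Weierstrass preparation theorem, this equation is equivalent to
$$\sigma^2+b_1(\xi)\,\sigma+b_0(\xi)=0,\tag{5}$$
where $b_0$ and $b_1$ are analytic and vanish at $\xi_0$. Solving it requires at most one more square root. ∎

Suppose that $F$, or some $Y_q$, has radius of convergence $\rho$. It is a monomial times a series in $z^d$, and the latter has a single singularity on its circle of convergence. By singularity analysis [FS09, Chapter VI], its coefficients on its residue class are asymptotic to
$$C\rho^{-n}n^{-1-\beta},\tag{6}$$
where $C>0$ and $\beta$ is the least exponent of its expansion at $\rho$ that is not a nonnegative integer. This exponent is dyadic.

### 3.4. Exponents

If $F(\rho)=\infty$, the exponent $\beta$ of $F$ is negative. We now determine it in the other case.

**Proposition 3.4.** *Assume $F(\rho)<\infty$. Let $k$ be the greatest number of critical components in a chain of components. Then $k\ge1$ and $F(\rho)-F(z)\asymp(\rho-z)^{2^{-k}}$.*

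*Proof.* Pringsheim's theorem and Proposition 3.3 give $k\ge1$. By Lemma 1.4, every $Y_q(\rho)$ is finite. Put $\varepsilon=\rho-z$ and $\delta_q=Y_q(\rho)-Y_q(z)$.

We prove the following by induction. Suppose that the chains descending from $\mathcal C$ contain at most $j\ge1$ critical components, and that $j$ is attained. Then $\delta_q=O(\varepsilon^{2^{-j}})$ for all $q$ in or below $\mathcal C$, and this order is exact for one such $q$. The proposition follows, since $F$ is a sum of series $Y_q$ and $Y_q'\lesssim F'$.

For a noncritical component, the step follows from the implicit function theorem. Let $\mathcal C$ be critical and put $\beta=2^{-(j-1)}$. The strictly lower types satisfy $\delta_q=O(\varepsilon^\beta)$. If $\beta<1$, one of them has $Y_q'\asymp\varepsilon^{\beta-1}$.

*A lower bound for $g$.* The relation $L\mathbf u=0$ was obtained without using branching. It gives $\mathbf u=G(z)(J(\rho)-J(z))\mathbf u$, so that
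$$g\gtrsim\|J(\rho)-J(z)\|^{-1}.\tag{7}$$

*Plugging bridges.* Let $m=\lceil\log^2(1/\varepsilon)\rceil$. By Lemma 2.2, a bridge $w$ and a plug $t$ give an avoiding term $w[t]$ unless $t$ is a subterm of $w$. Since $E(\rho)\le1$, the coefficient of $z^n$ in $g$ is at most $\rho^{-n}$. So the exceptional pairs with $|t|\ge m$ have total weight $O(\rho^m\varepsilon^{-3})=o(1)$, even if each is counted $|t|$ times. We may ignore them.

Plugs are supplied as follows. For $q$ in or below $\mathcal C$, fix a word $\kappa$ from $q_0$ to $q$. For a large avoiding term $s$ of type $q$, Lemma 2.2 gives a plug $t$ with $(\Lambda^3\kappa[s])^*=\Lambda[t]$. This family is controlled. So $s\mapsto t$ has bounded fibers, and $|s|\lesssim|t|\le|s|+O(1)$.

Take first $q=q_0$. Its series has radius $\rho$, so (6) applies to it. For a suitable constant $C$, we obtain
$$\sum_{t\text{ plug},\ m\le|t|\le Cm}z^{|t|}\ge\varepsilon^{o(1)}.\tag{8}$$

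*The component is branching.* Suppose that it is not. Then $J$ depends only on $z$ and the lower series, so $g\gtrsim\varepsilon^{-\beta}$ by (7). In a term of type $q_0$, the nodes with types in $\mathcal C$ form a path. Such a term therefore has at most $Cm$ factorizations $w[t]$ with $|t|\le Cm$. By (8), $Y_{q_0}\ge g\,\varepsilon^{o(1)}\to\infty$, a contradiction.

*The exact order.* Equation (5) gives $\delta_q=O(\varepsilon^{\beta/2})$ for $q\in\mathcal C$. Hence $g\gtrsim\varepsilon^{-\beta/2}$ by (7). We claim that
$$Y_{q_0}'\ge g\,\varepsilon^{\beta-1+o(1)}.\tag{9}$$
If $\beta=1$, this follows from (8) by pointing $w[t]$ at the root of $t$.

If $\beta<1$, use the plugs of size at least $m$ obtained from a lower type $q$ with $Y_q'\asymp\varepsilon^{\beta-1}$. They satisfy $\sum_t|t|z^{|t|}\gtrsim\varepsilon^{\beta-1}$, because the terms of size $O(m)$ contribute only $O(m)$ to $Y_q'$. Point $w[t]$ at any node of $t$. The nodes of $t$ with types in $\mathcal C$ have bounded depth in $t$. So the root of $t$ lies within bounded distance above the last node with type in $\mathcal C$ on the path to the point. Each pointed term thus arises boundedly many times, and (9) follows.

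Therefore $Y_{q_0}'\ge\varepsilon^{\beta/2-1+o(1)}$. Since $Y_{q_0}$ has a Puiseux expansion, $\delta_{q_0}\asymp\varepsilon^{\beta/2}$. ∎

## 4. Enumerative properties

We first treat the case $\rho=1$. We then state the main theorem and examine which of its data can be computed.

### 4.1. Subexponential growth

A language of strings is *bounded* if it is contained in some $w_1^*\cdots w_k^*$. Bounded languages are closed under finite unions, products, and taking factors. We use three classical facts [GS64, GS66, ES69]:

- the exponent vectors of the strings $w_1^{n_1}\cdots w_k^{n_k}$ lying in a context-free language form a semilinear set;
- the semilinear sets are those definable in Presburger arithmetic;
- every semilinear set is a finite disjoint union of linear sets with linearly independent periods.

**Proposition 4.1.** *If $\rho=1$, then $a_n$ is eventually a quasi-polynomial.*

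*Proof.* By Proposition 2.3, each nontrivial component has exactly one excursion, and $A$, $U$, and $V$ are polynomials. Its clean words therefore lie in finitely many families $uv^nu'$.

An avoiding term with type in $\mathcal C$ has the form $w[f(t_1,\dots,t_k)]$, where $w$ is a clean word of $\mathcal C$ and the $t_i$ have strictly lower types. By induction, the prefix notations of the avoiding terms of $R$ lie in some $\mathcal B=w_1^*\cdots w_k^*$, with all $w_i$ nonempty. All factors of strings of $\mathcal B$ lie in another language of this form.

Represent strings by their exponent vectors. Being the prefix notation of a term, or of a term of $R$, is a context-free condition, and so is Presburger definable. The relation $xy=x'$ is also definable, by the first fact applied to the language of strings $u\#\tilde u$, where $\tilde u$ is the reversal of $u$.

A term contains an instance of a pattern exactly when its prefix notation has a factor obtained from that of the pattern by substituting terms for the variables. So avoidance is definable. Keep the lexicographically least exponent vector of each avoiding term of $R$. These vectors form a semilinear set, on which the size is a positive linear form. By the third fact, $F$ is rational and its poles are roots of unity. ∎

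### 4.2. The asymptotic theorem

**Theorem 4.2.** *Let $P$ be a finite set of patterns and $R$ a regular language. Let $a_n$ be the number of terms of $R$ of size $n$ avoiding $P$. There is a modulus such that, on each residue class, one of the following holds:*

1. *$a_n$ agrees with a polynomial, possibly zero, for all large $n$;*
2. *$a_n\sim C\gamma^nn^\alpha$ with $C>0$, $\gamma>1$, and $\alpha\in\mathbb D$.*

*Proof.* Split $R$ into the languages $R_i$ of Section 2.3. If $\rho<1$ for $R_i$, then (6) applies to its series. The exponent $\beta$ is a negative dyadic number or, by Proposition 3.4, is $2^{-k}$ with $k\ge1$. So $-1-\beta\in\mathbb D$. If $\rho=1$, apply Proposition 4.1. Finally, take a common multiple of $d$ and of the periods of the quasi-polynomials. ∎

Every element of $\mathbb D$ already occurs for $P=\emptyset$. Following [BD15], take $y_0=1$ and $y_k=z(y_{k-1}+y_k^2)$. The series $y_k$ for $k\ge1$, and the series $z^{m+1}(1-2zy_k)^{-m}$, count regular languages and realize all these exponents.

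The next two corollaries address the enumeration of equivalence classes and the density questions of [Gir22].

**Corollary 4.3.** *Consider a finite, confluent, terminating rewrite system in which no step increases the size. The number of its equivalence classes of terms whose least size is $n$ satisfies the conclusion of Theorem 4.2.*

*Proof.* Each class has exactly one normal form, and this term has least size in its class. ∎

**Corollary 4.4.** *Let $X$ be a Boolean combination of regular properties and of properties of the form "contains an instance of a given pattern". There is a modulus such that the probability that a uniformly random term of size $n$ avoiding $P$ satisfies $X$ converges along every residue class containing infinitely many such sizes.*

*Proof.* By inclusion–exclusion, this probability is an integer combination of ratios of sequences covered by Theorem 4.2. Each ratio is at most $1$, so it converges along suitable residue classes. ∎

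### 4.3. The growth rate

**Theorem 4.5.** *The number $\max(1,\limsup a_n^{1/n})$ can be computed to any prescribed precision from $P$ and $R$.*

*Proof.* Growth rates of regular languages are computable. Whether a regular language contains only avoiding terms is decidable: evaluate the patterns in its finite algebra under all assignments of reachable elements, and test whether some result can be completed to an accepted element. The valid terms of $R$ form a regular superset for every threshold. It therefore suffices to show, for each $R_i$, that regular subsets and these supersets approach $1/\rho$.

*From below.* We may assume $\rho<1$. By Proposition 3.3 there is a critical component. Take a word $\kappa$ from the type of a term of $R_i$ to $q_0$. The word $(\kappa\Lambda^2)^*$ ends with a marker. Glue to it all the bridges built from a fixed finite set of excursions, and fill the hole with one sufficiently large plug. By Lemma 2.2, this gives a regular set of avoiding terms of $R_i$. For any $z>\rho$ we have $E(z)>1$, so the finite set can be chosen to make the series of this language diverge at $z$.

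*From above.* Fix $0<z_0<\rho$, and fix $K$ by Proposition 3.2 with $r>z_0$. The Jacobian matrix of $y-H(z,y)$ is block triangular, and by (3) it is invertible along $Y(z)$ for $|z|\le z_0$. By the implicit function theorem, $Y(z,x)$ is holomorphic near $\{|z|\le z_0\}\times\{0\}$. So its series converges at $(z_0,x)$ for small $x$.

For $K'\ge K$, let $Z_q$ count the terms of type $q$ that are valid for the threshold $K'$. Mark all proper defects of such a term. The part above the highest nontrivial blocks is a clean context. Hence, coefficientwise,
$$Z\le Y(z,H^+(z,Z)),$$
where $H^+$ is the unsigned series of the nontrivial blocks in which every mark has a value of size greater than $K'$.

Put $y_q=Y_q(z_0)+1$. The estimate (4), with $\theta^{K'}$ in place of $\theta^K$ and a larger $W$, shows that $H^+(z_0,y)\to0$ as $K'\to\infty$. For large $K'$ we thus have $Y(z_0,H^+(z_0,y))\le y$. Induction on the size gives $Z(z_0)\le y$. ∎

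### 4.4. Undecidability

Two sets of patterns are *Wilf equivalent* if they have equally many avoiding terms of each size. We encode Post's correspondence problem by overlapping equalities, as is classical for tree automata with equality constraints [CDG+07, Chapter 4]. Avoidance only imposes inequalities, so we isolate the equalities by a cancellation. For permutation patterns, undecidability results of a similar spirit appear in [GP16].

**Theorem 4.6.**

1. *Wilf equivalence of finite sets of patterns is undecidable.*
2. *The series of the avoiding terms need not be D-finite.*
3. *Given $P$ and $R$ with growth rate $\gamma>1$, it is undecidable whether $a_n=O(\gamma^n)$.*

*Proof.* Let $(u_i,v_i)$ be an instance of Post's problem, with nonempty words over $\{a,b\}$. Use constants $0,1$, unary symbols $a,b,s$, a binary symbol $e$, and ternary symbols $f_i,g_i$.

A *string* is a term over $a,b,0,1$. With $x$ and $y$ strings, an *even chain* is $e(x,y)$ or $f_i(x,y,c)$ with $c$ an odd chain. An *odd chain* is $g_i(x,y,c)$ with $c$ an even chain. A *sentence* is $s(c)$, where $c$ is a chain with some $f_i$ at its root. Finitely many linear patterns exclude all terms other than strings, chains, and sentences.

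Add the *start* patterns $s(f_i(\mathsf x,\mathsf x,\mathsf z))$ and the *link* patterns
$$\phi\bigl(u_i\mathsf x,\,v_i\mathsf y,\,\psi(\mathsf x,\mathsf y,\mathsf z)\bigr),\qquad\phi\bigl(u_i\mathsf x,\,v_i\mathsf y,\,e(\mathsf x,\mathsf y)\bigr),$$
for $\phi\in\{f_i,g_i\}$ and every ternary symbol $\psi$. Obtain $P$ by adding the *end* pattern $e(0,0)$, and obtain $P'$ by adding $e(0,1)$ instead.

Fix the sequence of the $k$ ternary symbols of a sentence, so that $k\ge2$ is even. Apply inclusion–exclusion to the $k+2$ possible occurrences: the start, the $k$ links, and the end. A subset omitting the end imposes the same conditions for $P$ and $P'$. For a subset omitting the start or a link, exchange $0$ and $1$ in the second strings of all chain nodes below the first omitted occurrence. This is a size-preserving bijection between the terms counted for $P$ and for $P'$. The same exchange handles chains that are not under $s$.

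Only the full subset remains, and its sign is $+1$. For $P$, it is realized exactly when the indices form a solution of the instance, and then by a unique sentence. For $P'$, it is never realized, since the two top strings end with different constants. Denoting the two series by $F_P$ and $F_{P'}$, we get
$$F_P-F_{P'}=\sum_{\text{solutions of even length}}z^{\text{size of the associated sentence}}.$$
Repeating a solution twice gives a solution of even length, so 1 follows.

For the single pair $(a,a)$, the difference is $\sum_{j\ge2}z^{4j^2}$. A nonpolynomial series with unbounded gaps is not D-finite, which proves 2.

For 3, let $S$ and $S'$ count the sentences avoiding $P$ and $P'$, respectively. Both converge for $|z|<1/\#\Sigma$, and $S-S'$ is the series above. Both count the sentence $s(f_1(0,1,g_1(0,1,e(1,1))))$, of size $10$. Put $z_0=1/(2\,\#\Sigma)$ and choose an integer $N>z_0^{-11}$.

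Use disjoint copies of the signature for $P$ and $P'$. Let $R$ consist of the pairs formed by a list of sentences of each copy, where lists are built from one new constant and $N$ new binary symbols. The avoiding terms of $R$ have the series
$$\frac{z^3}{(1-NzS)(1-NzS')}.$$
Each factor of the denominator has a zero in $(0,z_0)$, and its zeros of least modulus are simple. If the instance has no solution, the factors coincide and the dominant pole is double. Otherwise their positive zeros differ, and all dominant poles are simple. So $a_n=O(\gamma^n)$ if and only if the instance has a solution. ∎

## Open questions and future work

The proof of Theorem 4.5 shows that exponential growth is semidecidable. We do not know whether the alternative between polynomial and exponential growth is decidable. The explicit pumping bounds of [CJ03] may give an effective version of Lemma 1.1, which would be a first step.

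For linear patterns, $a_n$ can be computed in time polynomial in $n$. The chains of Section 4.4 suggest that this fails for some fixed set of nonlinear patterns, under standard complexity assumptions. The exact complexity remains to be determined.

Finally, Corollary 4.3 requires a convergent presentation. It would be interesting to know whether the equivalence classes of every hierarchical combinatory logic system in the sense of [Gir22], counted by minimal degree, obey the same asymptotic law.
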